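\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\oM}{\overline{M}}
\DeclareMathOperator{\Spec}{Spec}
\allowdisplaybreaks

\title{Flatness of $q$-deformed quasi-invariants and quasi-invariants in positive characteristic}
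\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $q$-deformed $m$-quasi-invariants of the symmetric group $\fS_n$ are known to form a flat deformation of the usual ones for all but countably many $q\in\C^\times$. We determine the exceptional values for all $n$ and $m$. They are the primitive $N$th roots of unity such that both $m$ and $m+1$ lie at distance at least $N/n$ from $N\Z$. For every other $q$, the algebra is Gorenstein and free over the symmetric polynomials. The proof uses $q$-Dunkl operators in the double affine Hecke algebra of type $GL_n$.

We apply this to the usual quasi-invariants in characteristic $p$. We prove that their Hilbert series is the same as in characteristic zero whenever $p>mn$, as predicted by Ren and Xu. For $p>n$, we decide when it is the same, apart from one explicit borderline case. We also show that Ren and Xu's conjectural criterion and their freeness conjecture both fail for $n=4$.

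\vspace{1em}
\noindent \textbf{MSC classification codes:} 20C08, 13A50, 81R12
\end{abstract}

\section{Introduction}
Quasi-invariants of a finite Coxeter group are polynomials that are invariant under each reflection up to a prescribed order along its mirror. Chalykh and Veselov found them in the study of quantum integrals of Calogero--Moser systems with integer coupling~\cite{CV}. For the group $\fS_n$ and $m\in\Z_{\ge0}$, they are the polynomials $f(X_1,\dots,X_n)$ such that $(1-\sigma_{ij})f$ is divisible by $(X_i-X_j)^{2m+1}$ for every transposition $\sigma_{ij}$.

Over $\C$, this algebra is well understood. Feigin and Veselov conjectured that it is Gorenstein and free over the symmetric polynomials~\cite{FeV}. This was proved in~\cite{EG}, and by means of rational Cherednik algebras in~\cite{BEG}. Felder and Veselov~\cite{FlV} computed the Hilbert series
\begin{equation}\label{eqn: Hilbert}
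 P_m(z)=\sum_{\lambda\vdash n}\dim V_\lambda\cdot P_{m,\lambda}(z),\qquad
 P_{m,\lambda}(z)=\frac{z^{m\kappa(\lambda)+b(\lambda)}}{\prod_{\square\in\lambda}(1-z^{h(\square)})}.
\end{equation}
Here $V_\lambda$ is the Specht module, $h(\square)$ is the hook length, $b(\lambda)=\sum_i(i-1)\lambda_i$, and $\kappa(\lambda)=\binom n2+b(\lambda)-b(\lambda')$, with $\lambda'$ the conjugate partition.

Macdonald--Ruijsenaars operators lead to a deformation $Q_{m,q}$, introduced by Chalykh~\cite{Ch}, in which $(X_i-X_j)^{2m+1}$ is replaced by $\prod_{l=-m}^m(X_i-q^lX_j)$. Braverman, Etingof, and Finkelberg proved that $Q_{m,q}$ has Hilbert series $P_m(z)$ for all but countably many $q\in\C^\times$~\cite{BEF}. Their argument deforms from $q=1$, so it does not identify the exceptional values. Wang showed that certain roots of unity are exceptional~\cite{W}.

The same question arises for $q=1$ over a field of characteristic $p$. Ren and Xu~\cite{RX} proved that, for $n\ge3$, the Hilbert series differs from $P_m(z)$ if
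\begin{equation}\label{eqn: RX}
 \frac{mn(n-2)+\binom n2}{n(n-2)k+\binom n2-1}\le p^a\le\frac{mn}{nk+1}
\end{equation}
for some $a,k\in\Z_{\ge0}$. They conjectured that this condition is also necessary, and in particular that nothing changes when $p>mn$. They also conjectured that freeness over the symmetric polynomials persists in odd characteristic. For $n=3$, the criterion and freeness were established by Wang for $p>3$~\cite{W}, and the primes $2$ and $3$ were treated by Wang and Yee~\cite{WY}. To the best of our knowledge, these questions have remained open for $n\ge4$.

In this paper, we find all the exceptional values of $q$. We prove that the Hilbert series of $Q_{m,q}$ over $\C$ differs from $P_m(z)$ if and only if $q$ is a primitive $N$th root of unity and
\begin{equation}\label{eqn: criterion}
 \frac{n(m+1)}{nk+n-1}\le N\le\frac{mn}{nk+1}\qquad\text{for some }k\in\Z_{\ge0}.
\end{equation}
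For instance, when $n=m=4$ the exceptional orders are $N=3$ and $7\le N\le16$.

Our starting point is an idea of Feigin and Vrabec~\cite{FV}. They showed that replacing $X_n^{-1}$ by $X_n^{-1}f(Y_n)$, for any Laurent polynomial $f$, defines an endomorphism of one half of the double affine Hecke algebra (DAHA). This produces commuting $q$-Dunkl operators. We take $f(y)=1-y$, for which the operators go back to Baker and Forrester~\cite{BF} and were used in~\cite{BEF}. They act on vector-valued quasi-invariants over any field. The endomorphism lets us turn raising operators into lowering ones, and so prove that every non-zero graded module bounded below contains a Hecke antisymmetric vector, under an explicit condition on the parameters. This allows an induction on $m$ when $q$ has order greater than $mn$. The substitution $X_i\mapsto X_i^N$ then deals with the remaining roots of unity.

Several other ingredients are borrowed. Vector-valued quasi-invariants are due to Berest and Chalykh~\cite{BC}, and their relation to free arrangements is studied in~\cite{AEFY}. The passage from $m-1$ to $m$ follows the shift functors of~\cite{BEG,GS}. Our computation with antisymmetric vectors is a $q$-version of one by Dunkl and Griffeth~\cite{DG}; see also~\cite{DL}. Powers $X_i^N$ were used to build exceptional quasi-invariants in~\cite{RX,W}.

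We work over $\Z[1/n!][q^{\pm1}]$, where the relevant exceptional locus turns out to be a divisor. Thus the results over $\C$ carry over to characteristic $p>n$. There the criterion is~\eqref{eqn: criterion} with $N=p^a$, which agrees with~\eqref{eqn: RX} for $n=3$ but not in general. We prove its sufficiency for all $p$. We prove its necessity for $p>n$, unless both $p^2\le n(m+1)$ and $-1$ is a power of $p$ modulo $n$. Necessity is not settled here in that case, nor for $p\le n$.

The sections are arranged in the following way. Section~\ref{sec: qi} introduces the modules of quasi-invariants. In Section~\ref{sec: DAHA}, we study the algebra of $q$-Dunkl operators and its action on them. Section~\ref{sec: flat} contains the flatness theorem, and Section~\ref{sec: char p} contains the applications in characteristic $p$.

\section{Quasi-invariants of the symmetric group}\label{sec: qi}
Let $n\ge2$, let $\kk$ be a field, and let $q\in\kk^\times$. Unless stated otherwise, we assume that $n!\ne0$ in $\kk$. We write $\kk[X]=\kk[X_1,\dots,X_n]$ and $\Lambda=\kk[X]^{\fS_n}$. Put
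\begin{equation*}
 h_m(x,y)=\prod_{l=-m}^m(x-q^ly),\qquad g_m(x,y)=\prod_{l=1-m}^m(x-q^ly).
\end{equation*}
Then $h_m(y,x)=-h_m(x,y)$, the polynomial $g_m(qy,x)$ is proportional to $g_m(x,y)$, and $g_m=(x-q^my)h_{m-1}$ for $m\ge1$. The algebra $Q_m=Q_{m,q}$ consists of those $f\in\kk[X]$ for which $h_m(X_i,X_j)$ divides $(1-\sigma_{ij})f$ for all $i<j$.

On $\kk(X)\otimes V_\lambda$, we let $s_{ij}$ denote a transposition acting on the second factor only, and $\sigma_{ij}$ the same transposition acting on both factors. Invariants are always taken for the latter action. Define
\begin{align*}
 Q_m(\lambda)&=\{F\in(\kk[X]\otimes V_\lambda)^{\fS_n}\colon h_m(X_i,X_j)\text{ divides }(1-s_{ij})F\text{ for }i<j\},\\
 M_m(\lambda)&=\{F\in\kk[X]\otimes V_\lambda\colon g_m(X_i,X_j)\text{ divides }(1-s_{ij})F\text{ for }i<j\}.
\end{align*}
As a graded $\Lambda$-module, $Q_m$ is the direct sum of $\dim V_\lambda$ copies of each $Q_m(\lambda)$. The space $M_m(\lambda)$ is a $\kk[X]$-module.

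Each graded component of these spaces is the kernel of a matrix with entries in $R=\Z[1/n!][q^{\pm1}]$, and in $\Z[q^{\pm1}]$ in the case of $Q_m$. We regard $(\kk,q)$ as a point of $\Spec R$, and we call the point given by $\Q(q)$ \emph{generic}. Dimensions can only increase under specialisation. If a dimension takes its generic value at a point, then the matrix has constant rank nearby, so its kernel commutes with base change there.

The next lemma is a form of Saito's criterion~\cite{Sa}. Let $d=\dim V_\lambda$, and let $d_-$ be the dimension of the $(-1)$-eigenspace of a transposition in $V_\lambda$.

\begin{lemma}\label{lem: Saito}
The determinant of any $d$ elements of $M_m(\lambda)$ is divisible by $G=\prod_{i<j}g_m(X_i,X_j)^{d_-}$. They form a basis if and only if their determinant lies in $\kk^\times G$. Moreover, $\deg G=dm\kappa(\lambda)$.
\end{lemma}
\begin{proof}
The module is the intersection of its localisations at primes of height one. At a linear factor $\alpha$ of $g_m(X_i,X_j)$ of multiplicity $\nu$, the localisation is spanned by $V^+\oplus\alpha^\nu V^-$, where $V^\pm$ are the eigenspaces of $s_{ij}$. At the other primes it is spanned by $V_\lambda$. This gives the first two claims. The sum of all transpositions acts on $V_\lambda$ by $b(\lambda')-b(\lambda)$, so $2d_-\binom n2=d\kappa(\lambda)$.
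\end{proof}

We call $M_m(\lambda)$ \emph{standard} if it has a $\kk[X]$-basis consisting of homogeneous elements of one degree. By the lemma, this degree is $m\kappa(\lambda)$. We will use the following known result.

\begin{theorem}[\cite{BC}; see also \cite{BEG,FlV}]\label{thm: BC}
Let $\kk=\C$ and $q=1$. Then $M_m(\lambda)$ is an irreducible module over the rational Cherednik algebra generated by $\fS_n$, the $X_i$, and the Dunkl operators
\begin{equation*}
 \nabla_i=\partial_{X_i}-m\sum_{j\ne i}\frac{1-\sigma_{ij}}{X_i-X_j}.
\end{equation*}
There is an $\fS_n$-equivariant isomorphism of $\C[X]$-modules $\C[X]\otimes V_\lambda\to M_m(\lambda)$, homogeneous of degree $m\kappa(\lambda)$.
\end{theorem}

On taking invariants, one finds that $Q_m(\lambda)$ has Hilbert series $P_{m,\lambda}(z)$ in this case.

\section{A subalgebra generated by $q$-Dunkl operators}\label{sec: DAHA}
\subsection{DAHA of type $GL_n$}
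For now, let $q$ and $t$ be independent parameters. Write $\sigma_i=\sigma_{i,i+1}$, and let $\delta_n$ be the shift $X_n\mapsto qX_n$. The DAHA is generated by the $X_i^{\pm1}$ together with
\begin{equation*}
 T_i=t+\frac{tX_i-X_{i+1}}{X_i-X_{i+1}}(\sigma_i-1),\qquad \rho=\delta_n\sigma_{n-1}\cdots\sigma_1,
\end{equation*}
and $\rho^{-1}$~\cite{Cher}. These formulae define an action on $\kk(X)\otimes V_\lambda$. The $T_i$ generate the Hecke algebra $H$, in which $(T_i-t)(T_i+1)=0$. The elements
\begin{equation*}
 Y_i=t^{i-1}T_i\cdots T_{n-1}\,\rho\, T_1^{-1}\cdots T_{i-1}^{-1}
\end{equation*}
commute, and we let $\hH$ be the affine Hecke algebra generated by $H$ and the $Y_i^{\pm1}$. With $\omega=T_{n-1}\cdots T_1X_1$, we have the standard relations
\begin{equation}\label{eqn: relations}
\begin{aligned}
 &T_iY_{i+1}T_i=tY_i,\qquad [T_i,Y_j]=0\ \text{ for }j\ne i,i+1,\\
 &T_i\omega=\omega T_{i+1},\quad T_{n-1}\omega^2=\omega^2T_1,\quad Y_i\omega=\omega Y_{i+1},\quad Y_n\omega=q\omega Y_1.
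\end{aligned}
\end{equation}

Consider the $q$-Dunkl operator $D_n=X_n^{-1}(1-Y_n)$, and put
\begin{equation*}
 \psi=\omega^{-1}(1-Y_n)=t^{1-n}T_1\cdots T_{n-1}D_n.
\end{equation*}
Then $\omega\psi=1-Y_n$ and $\psi\omega=1-qY_1$. Let $\cH$ be the algebra generated over $\Z[q^{\pm1},t^{\pm1}]$ by $\hH$, $\omega$, and $\psi$. It is graded, with these generators in degrees $0$, $1$, and $-1$ respectively. It is a form of the cyclotomic DAHA of level one from~\cite{BEF}.

Let $\cA\subset\cH$ be generated by $H$ and $\omega$. The assignment $T_i\mapsto T_i$, $\omega\mapsto\omega^{-1}$ is an anti-isomorphism from $\cA$ onto the algebra generated by $H$ and the $X_i^{-1}$. By~\cite[Proposition~6.1]{FV}, for any Laurent polynomial $f$ the algebra generated by $\hH$ and the $X_i^{-1}$ has an endomorphism that fixes $\hH$ and sends $X_n^{-1}$ to $X_n^{-1}f(Y_n)$. Composing the two maps for $f(y)=1-y$, we obtain an anti-homomorphism
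\begin{equation}\label{eqn: star}
 *\colon\cA\to\cH,\qquad T_i^*=T_i,\quad\omega^*=\psi.
\end{equation}

\begin{lemma}\label{lem: ordering}
The algebra $\cH$ is spanned by words in which every $\omega$ stands to the left of every $\psi$. In particular, its degree zero part is contained in $\hH+\cH\psi\hH$.
\end{lemma}
\begin{proof}
It suffices to show that $\psi\hH\omega\subset\hH+\hH\omega\hH\psi\hH$. Let $L$ be generated by $T_1,\dots,T_{n-2}$ and all the $Y_i^{\pm1}$. Then $\hH=L+LT_{n-1}L$, and relations~\eqref{eqn: relations} give $\psi L\subset\hH\psi$ and $L\omega\subset\omega\hH$. It remains to note that $\psi\omega\in\hH$, and that the identity $(1-Y_n)T_{n-1}=T_{n-1}(1-Y_{n-1})+(t-1)Y_{n-1}$ implies $\psi T_{n-1}\omega=\omega T_1\psi+(t-1)Y_n$.
\end{proof}

When $[n]_t!=\prod_{i=1}^n(1+t+\dots+t^{i-1})$ is invertible, we denote by $e_+$ and $e_-$ the idempotents of $H$ projecting onto the subspaces where all $T_i$ act by $t$ and by $-1$ respectively. They commute with $\Lambda$.

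\subsection{Action on quasi-invariants}
In this subsection, $m\ge1$ and $t=q^{-m}\in\kk$.

\begin{lemma}\label{lem: action}
The module $M_m(\lambda)$ is preserved by $\cH$.
\end{lemma}
\begin{proof}
The operators $\rho^{\pm1}$ permute the defining conditions, because $g_m(qy,x)$ is proportional to $g_m(x,y)$.

Let $F\in M_m(\lambda)$. Write $F=F_++F_-$ with $s_{i,i+1}F_\pm=\pm F_\pm$, and let a bar denote the exchange of $X_i$ and $X_{i+1}$. Then $(\sigma_i-1)F_+=\overline{F_+}-F_+$. Also, $F_-=h_{m-1}(X_i,X_{i+1})F'$ with $F'$ polynomial, so
\begin{equation*}
 (\sigma_i-1)F_-=h_{m-1}(X_i,X_{i+1})(\overline{F'}-F').
\end{equation*}
Since $tX_i-X_{i+1}=t(X_i-q^mX_{i+1})$, it follows that $T_iF$ is a polynomial satisfying the condition for the pair $(i,i+1)$. The conditions for the other pairs hold for $F$ and $\sigma_iF$, and they involve polynomials coprime to $X_i-X_{i+1}$. So they hold for $T_iF$. Thus $\hH$ and $\omega$ preserve $M_m(\lambda)$.

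Finally, we have
\begin{equation}\label{eqn: T inverse}
 tT_i^{-1}=\sigma_i+\frac{(t-1)X_i}{X_i-X_{i+1}}(\sigma_i-1),\qquad Y_n=\rho\,(tT_1^{-1})\cdots(tT_{n-1}^{-1}).
\end{equation}
By descending induction on $i$, the vector $(tT_i^{-1})\cdots(tT_{n-1}^{-1})F$ is congruent to $\sigma_i\cdots\sigma_{n-1}F$ modulo $X_i$. Hence $Y_nF\equiv F$ modulo $X_n$. As $X_n$ is coprime to each $g_m(X_i,X_j)$, we get $D_nF\in M_m(\lambda)$.
\end{proof}

The next lemma links two consecutive values of $m$.

\begin{lemma}\label{lem: shift}
Suppose that $[n]_t!\ne0$, and let $\Delta=\prod_{i<j}(X_i-q^mX_j)$. Then
\begin{equation*}
 e_+M_m(\lambda)=Q_m(\lambda),\qquad e_-M_m(\lambda)=\Delta\cdot Q_{m-1}(\lambda).
\end{equation*}
\end{lemma}
\begin{proof}
Note that $t\ne-1$. The space $e_+M_m(\lambda)$ consists of the invariants in $M_m(\lambda)$, so it contains $Q_m(\lambda)$. For such an invariant $F$, the quotient $(1-s_{ij})F/h_{m-1}(X_i,X_j)$ is symmetric in $X_i,X_j$ and divisible by $X_i-q^mX_j$. It is therefore divisible by $(X_i-q^mX_j)(X_i-q^{-m}X_j)$, both when $t\ne1$ and when $t=1$. This proves the first equality.

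A direct computation shows that $T_iF=-F$ for all $i$ if and only if $F'=F/\Delta$ is invariant. Let $F\in M_m(\lambda)$ have this property. We claim that $F'$ is a polynomial. If $t\ne1$, the zero set of $\Delta$ contains no whole $\fS_n$-orbit of hyperplanes, and the claim follows. If $t=1$, then $(1+s_{ij})F$ is skew in $X_i,X_j$, while $(1-s_{ij})F$ is divisible by $g_m(X_i,X_j)$. So both are divisible by $X_i-X_j$, and the claim follows again. For polynomial invariant $F'$, the conditions $\Delta F'\in M_m(\lambda)$ and $F'\in Q_{m-1}(\lambda)$ are equivalent, since $g_m=(x-q^my)h_{m-1}$.
\end{proof}

\subsection{Existence of antisymmetric vectors}
The following statement is the main technical step. We abbreviate $[a,b]=1-q^at^b$.

\begin{proposition}\label{prop: spherical}
Let $q,t\in\kk^\times$ satisfy $[a,b]\ne0$ for all $0\le a<b\le n$. Let $C$ be a non-zero graded $\cH\otimes\kk$-module whose degrees are bounded below. Then $e_-C\ne0$.
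\end{proposition}
\begin{proof}
Let $S$ be obtained from $\Z[q^{\pm1},t^{\pm1}]$ by inverting these elements $[a,b]$. The lowest component of $C$ is killed by $\psi$. So $Y_n=1-\omega\psi$ acts on it as the identity, and $\hH$ acts through $H$. The algebra $H$ is split semisimple, hence this component contains an irreducible module $W_\mu$ for some $\mu\vdash n$. In the seminormal basis, which is defined over $S$, the element $Y_i$ acts on the vector of a standard tableau by $t^c$, where $c$ is the content of the box containing $n+1-i$.

We will construct a word $B$ in the $T_i$ and $\omega$. By Lemma~\ref{lem: ordering}, the element $B^*e_-B$ acts on $W_\mu$ through an element of $H$ that is defined over $S$ and does not depend on $C$. It is enough to show that one diagonal entry $\mathsf N$ of this element in $W_\mu$ is a unit of $S$. To compute $\mathsf N$, we may work over $\Q(q,t)$, in the $\cH$-module generated by $W_\mu$ inside the DAHA module induced from $W_\mu$. Its degree zero part is $W_\mu$.

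\emph{The word $B$.} Number the rows and columns of $\mu$ from $0$, and let $L_0\ge L_1\ge\cdots$ be the column lengths. List the boxes column by column, from the last column to the first, reading each column upwards. Let $v\in W_\mu$ be the seminormal vector for which $Y_r$ has eigenvalue $t^{j-i}$ if the $r$th box in the list is $(i,j)$. Let $v^\vee$ be the corresponding coordinate functional.

We let $T_r$ exchange the $r$th and $(r+1)$th boxes of the list, and we let $\omega$ move the first box to the end. For $l=1,2,\dots,\mu_1-1$ in turn, we perform two operations:
\begin{enumerate}[(i)]
\item move the boxes in columns $j\ge l$, which are at the front of the list, to its end by a power of $\omega$;
\item bring the boxes in columns $j\ge l+1$ back to the front, past those in columns $0,\dots,l-1$, by a shortest product of the $T_r$.
\end{enumerate}
Let $B$ be the resulting word, written from right to left. At the end, the columns are listed in increasing order, and each is still read upwards. A box in column $j$ has been moved $j$ times by $\omega$. Boxes in columns $j'<j$ have been exchanged $j-j'-1$ times. So $B$ has degree $b(\mu')$, and the number of its letters $T_r$ is
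\begin{equation*}
 \ell=\sum_{j'<j}L_jL_{j'}(j-j'-1).
\end{equation*}

\emph{Shorter words do not contribute.} The algebra $\cA$ has the basis $T_u$, where $u$ runs over the elements of the extended affine symmetric group with translation part $\xi\in\Z_{\ge0}^n$. The double coset $\fS_n\xi\fS_n$ has a unique shortest element $u_\xi$, of length $\sum_{i<j}\max(|\xi_i-\xi_j|-1,0)$. Let $\nu$ be the partition formed by the multiplicities of the entries of $\xi$. Conjugation by $T_{u_\xi}$ takes the generators of a Young subalgebra of type $\nu$ to generators $T_r$. Hence, for $u$ in this double coset,
\begin{equation*}
 e_-T_u\in\cA\,\varepsilon_\nu H,
\end{equation*}
where $\varepsilon_\nu$ is the antisymmetriser of that Young subalgebra.

By Young's rule, $\varepsilon_\nu$ kills $W_\mu$ unless $\nu\le\mu'$ in the dominance order. In the latter case, $\sum_i\xi_i\ge b(\nu)\ge b(\mu')$. Equality holds throughout only if $\xi$ has $L_j$ entries equal to $j$ for each $j$, and then $u_\xi$ has length $\ell$.

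Now let $B'$ be any word of degree $b(\mu')$ with fewer than $\ell$ letters $T_r$. It is a combination of elements $T_u$ of length less than $\ell$. So $e_-B'$ lies in a sum of spaces $\cA\varepsilon_\nu H$ with $\varepsilon_\nu W_\mu=0$. Therefore $e_-B'$ kills $W_\mu$. Applying~\eqref{eqn: star}, we see also that $B'^*e_-$ kills the component of degree $b(\mu')$. It follows that
\begin{equation*}
 \mathsf N:=v^\vee(B^*e_-Bv)=v^\vee(\tB^*e_-\tB v)
\end{equation*}
whenever $\tB$ is obtained from $B$ by adding scalars to its letters $T_r$.

\emph{Intertwiners.} Let a vector $w$ and a functional $w^\vee$ both have $Y$-weight $y=(y_1,\dots,y_n)$. By~\eqref{eqn: relations}, both $\omega w$ and $w^\vee\psi$ have weight $(y_2,\dots,y_n,qy_1)$, and their pairing is $(1-qy_1)\,w^\vee(w)$.

Suppose that $y_r\ne y_{r+1}$, and put $\phi=T_r-(t-1)y_r/(y_r-y_{r+1})$. Then $\phi w$ and $w^\vee\phi$ have the weight $y$ with $y_r,y_{r+1}$ exchanged. By the quadratic relation, their pairing is $w^\vee(w)$ multiplied by
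\begin{equation*}
 \frac{(y_r-ty_{r+1})(ty_r-y_{r+1})}{(y_r-y_{r+1})^2}=t\,\frac{U(x)}{U(x/t)},\qquad U(x)=\frac{1-tx}{1-x},
\end{equation*}
where $x$ is either of the ratios $(y_r/y_{r+1})^{\pm1}$. Lastly, if all the $y_r$ are distinct, then
\begin{equation}\label{eqn: antisymmetriser}
 w^\vee(e_-w)=\frac{w^\vee(w)}{[n]_t!}\prod_{r<r'}U(y_{r'}/y_r).
\end{equation}
Indeed, this product is the coefficient of the identity in the expansion of $e_-$ in intertwiners~\cite[Section~5.5]{Mac}, and all the other terms change the weight.

We choose $\tB$ by replacing each $T_r$ by the element $\phi$ for the current weight. A box $(i,j)$ that has been moved $a$ times by $\omega$ carries the eigenvalue $q^at^{j-i}$. Boxes that we exchange carry different powers of $q$, and the final eigenvalues $q^jt^{j-i}$ are distinct. So the above formulae apply.

\emph{The product.} Fix a column $j\ge1$, and write $L=L_j$. The letters $\omega$ acting on its boxes contribute
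\begin{equation}\label{eqn: wall}
 \prod_{a=1}^{j}\ \prod_{i=0}^{L-1}[a,j-i].
\end{equation}
Next, take a column $j'<j$, and put $J=j-j'$ and $L'=L_{j'}\ge L$. Note that $J+L'\le n$. We have
\begin{equation*}
 \prod_{i'=0}^{L'-1}U(q^at^{J-i+i'})=\frac{[a,J-i+L']}{[a,J-i]}.
\end{equation*}
Hence, up to a power of $t$, the exchanges between these two columns and the corresponding factors of~\eqref{eqn: antisymmetriser} contribute
\begin{equation}\label{eqn: pair}
 \prod_{a=1}^{J-1}\frac{[a,J+L']\,[a,J-L]}{[a,J]\,[a,J+L'-L]}\ \prod_{i=0}^{L-1}\frac{[J,J-i+L']}{[J,J-i]}.
\end{equation}
All factors here are units of $S$, except possibly $[a,J-L]$ and $[J,J-i]$. We collect these over $J=1,\dots,j$ and combine them with~\eqref{eqn: wall}. For each $a\in\{1,\dots,j\}$, the numerator then contains $[a,b]$ for $a-L<b\le j-L$ and for $j-L<b\le j$. The denominator contains $[a,b]$ for $a-L<b\le a$. Only the units $[a,b]$ with $a<b\le j$ remain.

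The factors of~\eqref{eqn: antisymmetriser} coming from two boxes in one column are $U(t^c)$ with $0<c<n$. These and $[n]_t!$ are units too. Thus $\mathsf N$ is a unit of $S$.
\end{proof}

\section{The flatness theorem}\label{sec: flat}
\subsection{The exceptional divisor}
We will use the following reduction procedure twice. Let $\cO$ be a discrete valuation ring of characteristic zero with residue field $\kk$, and suppose that $q$ is lifted to a unit of $\cO$ transcendental over $\Q$. Intersect the module $M_m(\lambda)$ over the field of fractions with $\cO[X]\otimes V_\lambda$, and let $\oM$ be the reduction of this lattice. Then $\oM$ is contained in the module $M_m(\lambda)$ over $\kk$, and it has the generic Hilbert series. By Lemma~\ref{lem: action} and Gauss's lemma, the lattice and $\oM$ are preserved by $\cH$.

\begin{lemma}\label{lem: divisor}
The module $M_m(\lambda)$ is standard at the generic point. The points of $\Spec R$ at which it is not standard form a closed subset $Z_m(\lambda)$ of pure codimension one, possibly empty.
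\end{lemma}
\begin{proof}
Assume that $m\ge1$, and take $\cO=\C[q]_{(q-1)}$. By~\eqref{eqn: T inverse}, the operator $(1-q)^{-1}D_n$ reduces to $\nabla_n$, and $T_i$ reduces to $\sigma_i$. So $\oM$ is a non-zero submodule of the irreducible module in Theorem~\ref{thm: BC}, and the two coincide, as in~\cite{BEF}. A homogeneous basis therefore lifts, and the lift is a basis at the generic point by Lemma~\ref{lem: Saito}.

Let $E$ be the component of degree $m\kappa(\lambda)$ of $M_m(\lambda)$, defined over $R$. It is the kernel of a map of free modules, so it is reflexive. Since $R$ is regular of dimension two, $E$ is projective, and its rank is $d$. By Lemma~\ref{lem: Saito}, the determinant gives a non-zero map of invertible modules $\bigwedge^dE\to R\cdot G$. Wherever this map does not vanish, $M_m(\lambda)$ is standard by the same lemma. Conversely, if $M_m(\lambda)$ is standard at a point, then $E$ commutes with base change there, so the map does not vanish. Thus $Z_m(\lambda)$ is the zero set of this map.
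\end{proof}

\begin{lemma}\label{lem: standard}
Let $j\ge1$ and $t=q^{-j}$. Suppose that $M_j(\lambda)$ is standard at $(\kk,q)$ and that $[n]_t!\ne0$. Then $Q_j(\lambda)$ and $Q_{j-1}(\lambda)$ are free $\Lambda$-modules, with Hilbert series $P_{j,\lambda}(z)$ and $P_{j-1,\lambda}(z)$ respectively.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem: shift}, they are isomorphic, up to a degree shift, to graded direct summands of the free $\Lambda$-module $M_j(\lambda)$. So they are free. All graded components of $M_j(\lambda)$ commute with base change at the given point, and the idempotents $e_\pm$ are defined near it. Hence the images of $e_\pm$ have their generic Hilbert series. This argument applies in particular at $(\C,1)$, so these series are the stated ones.
\end{proof}

\subsection{Parameters of large order}

\begin{proposition}\label{prop: large order}
If $q^i\ne1$ for $1\le i\le mn$, then $M_m(\lambda)$ is standard.
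\end{proposition}
\begin{proof}
The ring $R$ is finitely generated over $\Z$, and $Z_m(\lambda)$ is closed. So it suffices to consider closed points. Thus we assume that $\kk$ is finite and that $q$ has order $N>mn$.

We use induction on $m$, the case $m=0$ being trivial. Let $m\ge1$, $t=q^{-m}$, and $M=M_m(\lambda)$. For $0\le a<b\le n$ we have $0<mb-a\le mn$, so Proposition~\ref{prop: spherical} applies. The module $Q_{m-1}(\lambda)$ is free over $\Lambda$ and has the generic Hilbert series. This is clear for $m=1$, and it follows from the induction hypothesis and Lemma~\ref{lem: standard} for $m>1$. By Lemma~\ref{lem: shift}, the same is true of $e_-M$.

Take $\cO$ to be the ring of Witt vectors of $\kk$, with a transcendental lift of $q$. The subspace $e_-\oM\subset e_-M$ also has the generic Hilbert series, so $e_-(M/\oM)=0$. By Proposition~\ref{prop: spherical}, we get $M=\oM$. Hence $M$ has the Hilbert series of a standard module.

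It remains to prove that $M$ is free. The elementary symmetric polynomials in $X_1^N,\dots,X_n^N$ commute with the action of $\cH$. So the homology groups of their Koszul complex with coefficients in $M$ are graded $\cH$-modules, bounded below. Applying $e_-$ gives the Koszul homology of $e_-M$. This vanishes in positive homological degrees, because $e_-M$ is free over $\Lambda$. By Proposition~\ref{prop: spherical}, the higher Koszul homology of $M$ vanishes too. Therefore $M$ is a maximal Cohen--Macaulay graded $\kk[X]$-module, so it is free. Its Hilbert series shows that it is standard.
\end{proof}

\subsection{Roots of unity}
In this subsection, until Theorem~\ref{thm: main}, we let $\kk=\C$ and let $q$ be a primitive $N$th root of unity. Let $\nu$ be an integer-valued function on the $N$th roots of unity. Denote by $L_\lambda(\nu)$ the module of those $F\in\C(X)\otimes V_\lambda$ that are regular away from the hyperplanes $X_i=\zeta X_j$ ($i<j$, $\zeta^N=1$) and satisfy the following conditions along each of them: $(1+s_{ij})F$ is regular, and $(1-s_{ij})F$ has order at least $\nu(\zeta)$.

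Let $\nu_m(\zeta)$ and $\nu'_m(\zeta)$ be the multiplicities of $x-\zeta y$ in $g_m$ and $h_m$ respectively. Then
\begin{equation*}
 M_m(\lambda)=L_\lambda(\nu_m),\qquad Q_m(\lambda)=L_\lambda(\nu'_m)^{\fS_n}.
\end{equation*}
Since $V_{\lambda'}$ is the product of $V_\lambda$ with the sign representation, we also have
\begin{equation}\label{eqn: duality}
 L_{\lambda'}(\nu)=L_\lambda(-\nu)\cdot\prod_{i<j}\prod_\zeta(X_i-\zeta X_j)^{\nu(\zeta)}.
\end{equation}

\begin{lemma}\label{lem: Frobenius}
Let $k\ge0$, and let $\Psi(X)$ be the matrix of the isomorphism in Theorem~\ref{thm: BC} for $m=k$. If $\nu$ takes values in $\{-1,0,1\}$, then multiplication by $\Psi(X_1^N,\dots,X_n^N)$ is an isomorphism $L_\lambda(\nu)\to L_\lambda(\nu+2k)$ of degree $Nk\kappa(\lambda)$. It commutes with the action of $\fS_n$ on rational functions.
\end{lemma}
\begin{proof}
We check this at each prime of height one. By Lemma~\ref{lem: Saito}, the matrix is invertible away from our hyperplanes. Fix $i<j$, and put $\alpha=X_i^N-X_j^N$, which has a simple zero along each hyperplane $X_i=\zeta X_j$. Write the matrix in blocks according to the eigenvalues $1$ and $-1$ of $s_{ij}$. By equivariance, the off-diagonal blocks of $\Psi$ are skew in $X_i,X_j$. So the matrix has the form
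\begin{equation*}
 \begin{pmatrix}A_{11}&\alpha A_{12}\\ \alpha^{2k+1}A_{21}&\alpha^{2k}A_{22}\end{pmatrix}
\end{equation*}
with polynomial blocks. Its determinant has order exactly $2kd_-$ along the hyperplane, so $A_{11}$ and $A_{22}$ are invertible at the generic point of the hyperplane. In bases of the two local lattices, the map is given by
\begin{equation*}
 \begin{pmatrix}A_{11}&\alpha^{1+\nu(\zeta)}A_{12}\\ \alpha^{1-\nu(\zeta)}A_{21}&A_{22}\end{pmatrix}.
\end{equation*}
This matrix is regular, and it is block triangular modulo $\alpha$. Hence it is invertible.
\end{proof}

Let $\|j\|_N$ be the distance from $j$ to $N\Z$. We say that $j$ is \emph{$N$-admissible} if $n\|j\|_N<N$. Condition~\eqref{eqn: criterion} says that $kN+N/n\le m$ and $m+1\le(k+1)N-N/n$ for some $k$. So it holds precisely when neither $m$ nor $m+1$ is $N$-admissible.

\begin{proposition}\label{prop: roots}
\begin{enumerate}[(1)]
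\item If $j\ge0$ is $N$-admissible, then $M_j(\lambda)$ is standard for every $\lambda$.
\item If neither $m$ nor $m+1$ is $N$-admissible, then some graded component of $Q_m$ has dimension greater than its generic value.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Write $j=kN\pm r$ with $nr<N$. Then $\nu_j=2k\pm\nu_r$, and $\nu_r$ takes values in $\{0,1\}$. By Lemma~\ref{lem: Frobenius} and~\eqref{eqn: duality}, the module $M_j(\lambda)$ is isomorphic, up to a degree shift, to $M_r(\lambda)$ or $M_r(\lambda')$. These are standard by Proposition~\ref{prop: large order}.

(2) Let $r=\min(\|m\|_N,\|m+1\|_N)$. Then $2r+1\le N\le nr$, and $\nu'_r$ takes values in $\{0,1\}$. Let $\mu=(n-1,1)$, and let $v_i\in V_\mu$ be the images of the basis vectors of the permutation representation. As $h_r(x,y)$ divides $x^N-y^N$, the vector $\sum_iX_i^N\otimes v_i$ lies in $Q_r(\mu)$. Its degree $N$ is less than $nr+1=r\kappa(\mu)+b(\mu)$.

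If $m=kN+r$, then $\nu'_m=2k+\nu'_r$. Lemma~\ref{lem: Frobenius} gives a non-zero element of $Q_m(\mu)$ of degree less than $m\kappa(\mu)+b(\mu)$.

Otherwise $m=kN-1-r$, and $\nu'_m=2k-\nu'_r$. The product in~\eqref{eqn: duality} for $\nu=\nu'_r$ is skew-invariant of degree $(2r+1)\binom n2$. So, with $\lambda=\mu'$, we obtain a non-zero element of $Q_m(\lambda)$ of degree less than
\begin{equation*}
 r\kappa(\mu)+b(\mu)-(2r+1)\binom n2+Nk\kappa(\lambda)=m\kappa(\lambda)+b(\lambda).
\end{equation*}
Here we used $\kappa(\mu)=2\binom n2-\kappa(\lambda)$ and $b(\mu)=b(\lambda)+\binom n2-\kappa(\lambda)$.

In both cases, one summand of $Q_m$ has an element below its generic lowest degree. No other summand can have a dimension smaller than the generic one.
\end{proof}

We can now return to an arbitrary field. Let $\Phi_N$ denote the $N$th cyclotomic polynomial.

\begin{theorem}\label{thm: main}
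Let $\kk$ be any field, let $q\in\kk^\times$, and let $\mathcal N=\{N\ge1\colon\Phi_N(q)=0\}$.
\begin{enumerate}[(1)]
\item If~\eqref{eqn: criterion} holds for some $N\in\mathcal N$, then the Hilbert series of $Q_{m,q}$ differs from $P_m(z)$.
\item Suppose that $n!\ne0$ in $\kk$, and that one of the two numbers $m$, $m+1$ is $N$-admissible for all $N\in\mathcal N$. Then $Q_{m,q}$ has Hilbert series $P_m(z)$, it is free over $\Lambda$, and it is Gorenstein.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The point $(\kk,q)$ is a specialisation of the point given by a complex primitive $N$th root of unity. So the claim follows from Proposition~\ref{prop: roots}~(2).

(2) We may assume that $m\ge1$. Let $j\in\{m,m+1\}$ be the number in the statement. By Lemma~\ref{lem: divisor} and Proposition~\ref{prop: large order}, each irreducible component of $Z_j(\lambda)$ is given by an equation $\Phi_N(q)=0$. By Proposition~\ref{prop: roots}~(1), the number $j$ is not $N$-admissible for such $N$. Hence no component passes through $(\kk,q)$, and every $M_j(\lambda)$ is standard there.

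Let $t=q^{-j}$. If $q$ has finite order $N$, then $N\in\mathcal N$, so $t=q^{\pm r}$ with $nr<N$. Thus either $t=1$, or $t^i\ne1$ for $1\le i\le n$. The latter also holds if $q$ has infinite order. So $[n]_t!\ne0$, and Lemma~\ref{lem: standard} gives the Hilbert series and freeness.

In particular, $Q_{m,q}$ is a graded Cohen--Macaulay domain. Formula~\eqref{eqn: Hilbert} gives $P_{m,\lambda}(z^{-1})=(-1)^nz^{n-mn(n-1)}P_{m,\lambda'}(z)$. Hence $P_m(z^{-1})=(-1)^nz^{n-mn(n-1)}P_m(z)$, and a Cohen--Macaulay graded domain with such a symmetry is Gorenstein by Stanley's theorem~\cite{St}.
\end{proof}

In characteristic zero, the set $\mathcal N$ has at most one element, so the two parts of the theorem cover all cases.

\begin{corollary}\label{cor: complex}
Let $q\in\C^\times$. The Hilbert series of $Q_{m,q}$ differs from $P_m(z)$ if and only if $q$ is a primitive $N$th root of unity with $N$ satisfying~\eqref{eqn: criterion}. For all other $q$, the algebra $Q_{m,q}$ is Gorenstein and free over the symmetric polynomials.
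\end{corollary}

\section{Quasi-invariants in positive characteristic}\label{sec: char p}
Now let $\kk$ have characteristic $p$, and let $q=1$. Then $\mathcal N=\{p^a\colon a\ge0\}$. By Theorem~\ref{thm: main}~(1), the Hilbert series of $Q_m$ differs from $P_m(z)$ whenever some power of $p$ satisfies~\eqref{eqn: criterion}. The converse holds in the following generality.

\begin{theorem}\label{thm: char p}
Let $p>n$, and suppose that no power of $p$ satisfies~\eqref{eqn: criterion}. Assume that $p^2>n(m+1)$, or that $-1$ is not a power of $p$ modulo $n$. Then $Q_m$ has Hilbert series $P_m(z)$, it is free over $\Lambda$, and it is Gorenstein. In particular, this is so whenever $m\ge1$ and $p>mn$.
\end{theorem}
\begin{proof}
For each power $N$ of $p$, at least one of $m$ and $m+1$ is $N$-admissible. We need one of them to be admissible for all the powers. If $p^2>n(m+1)$, then both are admissible for every power $N\ne p$, and we are done.

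In general, suppose that neither is admissible for all the powers. Then there are powers $N_1,N_2\ge p$ such that only $m$ is $N_1$-admissible and only $m+1$ is $N_2$-admissible. So the interval $[m,m+1]$ contains points $k_1N_1+N_1/n$ and $k_2N_2-N_2/n$ with $k_1,k_2\in\Z$. The integers $N_1(nk_1+1)$ and $N_2(nk_2-1)$ are thus multiples of $p$ lying in an interval of length $n<p$. Hence they are equal, and $N_1\equiv-N_2$ modulo $n$. This makes $-1$ a power of $p$ modulo $n$.

Finally, if $m\ge1$ and $p>mn$, then $m$ is admissible for every power of $p$, and $p^2>n(m+1)$.
\end{proof}

We conclude with the two conjectures from~\cite{RX}.

\begin{proposition}\label{prop: counterexamples}
Let $n=4$ and $p=7$.
\begin{enumerate}[(1)]
\item The Hilbert series of $Q_4$ differs from $P_4(z)$, although~\eqref{eqn: RX} has no solutions for $m=4$.
\item The algebra $Q_2$ is not free over $\Lambda$.
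\end{enumerate}
\end{proposition}
\begin{proof}
(1) Condition~\eqref{eqn: criterion} holds with $N=7$ and $k=0$. On the other hand, condition~\eqref{eqn: RX} reads $38/(8k+5)\le7^a\le16/(4k+1)$. The right inequality forces either $a=1$ and $k=0$, or $a=0$ and $k\le3$. In both cases the left inequality fails.

(2) We may assume that $\kk$ is algebraically closed. Let $\overline Q\subset Q_2$ be the reduction of the algebra of quasi-invariants over the Witt vectors of $\kk$. It has Hilbert series $P_2(z)$. We claim that the $\Lambda$-module $Q_2/\overline Q$ is supported on the image of the line $X_1=\dots=X_4$.

Indeed, complete at the $\fS_4$-orbit of a point outside this line. Completion is exact, and at each point of the orbit only the transpositions fixing that point impose conditions. So the completion of $Q_2$ is a product of completed algebras of quasi-invariants for stabilisers of type $\fS_3$, $\fS_2\times\fS_2$, $\fS_2$, or $1$. The same holds over the Witt vectors. For these groups reduction is surjective, by Theorem~\ref{thm: char p} with $7>2\cdot3$. This proves the claim.

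Let $\mu=(3,1)$. By the claim, the Hilbert series of $Q_2(\mu)$ differs from
\begin{equation*}
 P_{2,\mu}(z)=\frac{z^9+z^{10}+z^{11}}{(1-z)(1-z^2)(1-z^3)(1-z^4)}
\end{equation*}
by a series with at most a simple pole at $z=1$. If $Q_2$ were free, then $Q_2(\mu)$ would have a basis of degrees $a_1,a_2,a_3$, and $\sum_iz^{a_i}-z^9-z^{10}-z^{11}$ would be divisible by $(1-z)^3$. This gives $\sum_i(a_i-10)^2=2$. But $Q_2(\mu)$ contains the vector $\sum_iX_i^7\otimes v_i$, since $X_i^7-X_j^7=(X_i-X_j)^7$. So some $a_i$ is at most $7$, which is a contradiction.
\end{proof}

\begin{remark}
The borderline case excluded from Theorem~\ref{thm: char p} does occur. For $n=3$, $p=5$, and $m=8$, only $m+1$ is $5$-admissible and only $m$ is $25$-admissible. In this example the Hilbert series equals $P_m(z)$ by~\cite{W}. It would be interesting to know whether this is always so, which would make~\eqref{eqn: criterion} a complete criterion for all $p>n$. \hfill\qedsymbol
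\end{remark}

\end{document}
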